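\documentclass[12pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lo}{\underline\theta}
\newcommand{\hi}{\overline\theta}
\newcommand{\td}{\theta^\dagger}
\newcommand{\ed}{e^\dagger}
\newcommand{\E}{\mathbb{E}}

\title{Shape and Scope of the Pitfall of Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal approves or rejects an agent after seeing a noisy measure of his costly effort. Si and Zhou (2026) showed that, with linear costs, her payoff falls with precision once precision is high. This paper strengthens their theorem in two ways. First, under a log-concavity condition on the prior, the payoff is single-peaked over the whole range of precision. This holds for normal and Laplace noise, and for every log-concave noise when a gain--loss ratio is at most $1/2$. The constant $1/2$ is optimal. Second, for general costs, an explicit coefficient gives the sign and size of the effect of small noise. With power costs $e^k/\theta$, the pitfall occurs if and only if $k\le1$, whatever the prior and the noise. In particular, it does not extend to quadratic costs.
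\end{abstract}

\section{Introduction}
An admissions office, a licensing board or a lender can often choose how accurately to measure its applicants. Applicants, in turn, decide how much to prepare. How accurate should the measurement be?

\citet{SZ} study this question when the principal cannot commit to an approval standard and effort costs are linear. Their main result (their Proposition~3) concerns the principal's payoff $V(\rho)$ in a semi-separating equilibrium that exists for precision $\rho\ge\tilde\rho$. It states that $V'>0$ at $\tilde\rho$ and that $V'<0$ for all large $\rho$. They call the second property the \emph{pitfall of precision}. Two questions remain. What happens between the two ends of the range? And how much depends on linear costs?

Theorem~\ref{th:peak} addresses the first question. Under a log-concavity condition on the prior, $V$ is single-peaked on $(0,\infty)$ for normal and Laplace noise, the two examples of Si and Zhou. The same is true for every log-concave noise if a ratio of gains from good types to losses from bad types is at most $1/2$. Neither condition can be discarded (Proposition~\ref{pr:sharp}). Without the first, $V$ can have arbitrarily many peaks, and the statement becomes false if $1/2$ is replaced by any larger number.

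Theorems~\ref{th:general} and~\ref{th:separable} address the second question. For smooth single-crossing costs, under a tail condition and a nondegeneracy condition,
\[
V(\rho)=V(\infty)+(\Gamma+o(1))\,m(\rho),\qquad \rho V'(\rho)=-(\Gamma+o(1))\,m(\rho).
\]
Here $m(\rho)>0$ depends only on the noise, while the explicit constant $\Gamma$ does not depend on the noise. For costs $c(e)/\theta$, the sign of $\Gamma$ is opposite to that of $c''$ at the limiting standard. Even without the tail condition, the pitfall occurs if $c''<0$ and fails if $c''>0$. Si and Zhou suggest, from a simulation with quadratic costs, that their result extends to convex costs. As a statement about high precision, this is false. Their linear model is the boundary case.

Section~\ref{s:discussion} gives an explicit range of precision that is better for the principal than the noiseless limit. It also shows that a third treatment can remove the pitfall even with linear costs and normal noise.

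\subsection*{Related Literature}
\paragraph{Noisy Signaling.} Noise was added to signaling games by \citet{MM} and \citet{CD}. The model used here is that of \citet{SZ}. So are the equilibrium conditions for linear costs, the limiting threshold $\td$ in that case, and the tail condition (T). The parts of their analysis that I need are derived again below, without assuming symmetric noise.

\paragraph{Benefits of Imprecise Tests.} A receiver can gain from noise in the dynamic model of \citet{EGMSW} and in the classification examples of \citet{BG}. \citet{WZ} show that her ranking of tests in a signaling environment need not follow the Blackwell order. The present paper concerns the global shape of her payoff and the role of cost curvature.

\paragraph{Noise and Effort.} \citet{MTV} show that more accurate ranking can reduce output in contests, and \citet{Ber} studies the choice between aiming above and below a noisy pass mark. Here the principal cares only about selection, and her standard must be a best response.

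\section{The Noisy Signaling Model}\label{s:model}
\subsection{Model Setup}
An agent has a private type $\theta\in\Theta=[\lo,\hi]\subset(0,\infty)$, drawn from a positive $C^1$ density $g$. He chooses effort $e\ge0$ at cost $C(e,\theta)$. The principal sees $e+\epsilon/\rho$ and approves or rejects. Approval is worth $1$ to the agent and $v(\theta)$ to the principal. Rejection is worth $0$ to both. The function $v$ is $C^1$ and nondecreasing, with $v(\hi)>0\ge\E[v]$. Types below $\tilde\theta:=\min\{\theta:v(\theta)\ge0\}$ are \emph{bad}. I refer to $(\Theta,g,v)$ as the \emph{prior}.

Let $F$ and $f$ be the distribution function and density of $-\epsilon$. The following assumptions are maintained throughout.

\begin{assumption}[Noise]\label{as:noise}
$f=e^{-\phi}$, where $\phi:\mathbb R\to\mathbb R$ is convex, has its unique minimum at $0$, and is $C^2$ away from $0$.
\end{assumption}

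\begin{assumption}[Cost]\label{as:cost}
$C$ and $C_\theta$ are continuous, $C(0,\theta)=0$, and $C(e,\hi)\to\infty$ as $e\to\infty$. For $e>0$, $C$ is $C^3$ with $C_e>0>C_{e\theta}$. For some $\eta\in(0,1)$, one of the following holds for all $\theta$ and all small $e>0$: (i) $C_e\ge\eta$; or (ii) $C_e(0+,\theta)=0$ and $C_{ee}\ge C_e^{1-\eta}$.
\end{assumption}

Placing the mode at zero is a normalization. Assumption~\ref{as:cost} covers $e^k/\theta$ for every $k>0$. \emph{Linear costs} means $C=e/\theta$.

As in \citet{SZ}, I study pure equilibria in which the principal approves when the signal exceeds a standard $\tau$. Effort $e$ then leads to approval with probability $F(z)$, where $z:=\rho(e-\tau)$. An equilibrium is \emph{informative} if effort is not almost everywhere constant. Any other equilibrium gives the principal zero.

Define
\[
W(\theta):=\int_\theta^{\hi}vg,\quad N(\theta):=-\int_{\lo}^\theta vg,\quad I(\theta):=\int_\theta^{\hi}\frac{v(\theta')g(\theta')}{\theta'}\dd\theta',\quad R(\theta):=\frac{\theta I(\theta)}{N(\theta)}.
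\]
Because $v$ changes sign at $\tilde\theta$, every nonincreasing function $k$ satisfies
\begin{equation}\label{eq:sign}
\int_{\theta_1}^{\hi}vgk\le k(\tilde\theta)\int_{\theta_1}^{\hi}vg\qquad\text{for }\theta_1\le\tilde\theta.
\end{equation}
The inequality is strict if $\theta_1<\tilde\theta$ and $k$ is not almost everywhere constant on $[\theta_1,\hi]$. It remains true with any positive weight in place of $g$. In particular $I(\lo)<0$. So $I$ has a unique zero $\td\in(\lo,\tilde\theta)$, and $I>0$ on $(\td,\hi)$. On that interval $0<R<1$, since $N\ge W=\theta I+\int_\theta^{\hi}I$.

\subsection{Equilibrium Characterization}
Let $z(\theta)$ describe the agent's best response to $\tau$, and put $\Pi(\tau):=\rho\int_\Theta vg\,f(z(\theta))\dd\theta$.

\begin{lemma}\label{lm:eq}
Best responses are nondecreasing in $\theta$, and $\Pi$ is continuous. A finite $\tau$ is an equilibrium standard if and only if $\Pi(\tau)=0$. In an informative equilibrium, a positive mass of types has $z<0$, so $\tau>0$.
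\end{lemma}

\paragraph{Linear Costs.} The informative equilibria at all precision levels form a single curve.

\begin{proposition}\label{pr:curve}
Let costs be linear. For each $\hat\theta\in(\td,\hi)$, exactly one pair $(\rho,\tau)$ gives an informative equilibrium in which types above $\hat\theta$ exert effort and types below do not. There are no other informative equilibria. As $\hat\theta$ falls from $\tilde\theta$ to $\td$, $\rho$ rises strictly from some $\tilde\rho>0$ to $\infty$. At a given $\rho$, equilibria with lower thresholds have lower standards.
\end{proposition}

With linear costs, $V(\rho)$ denotes the principal's payoff in the informative equilibrium with the lowest standard, and $V(\rho):=0$ if there is none. On $[\tilde\rho,\infty)$ this is the function studied by Si and Zhou.

\paragraph{General Costs.} On the interval $E:=\{e:C(e,\hi)<1<C(e,\lo)\}$, define the break-even type $\vartheta(e)$ by $C(e,\vartheta(e))=1$. Thus $\vartheta'=-C_e/C_\theta>0$. Let
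\[
H(e):=\int_{\vartheta(e)}^{\hi}v(\theta)g(\theta)C_e(e,\theta)\dd\theta .
\]
By \eqref{eq:sign}, $H$ is negative near the lower end of $E$. It is positive where $\vartheta\ge\tilde\theta$. Hence it has a zero, and $\vartheta<\tilde\theta$ at every zero.

\begin{proposition}\label{pr:limit}
If $\rho\to\infty$ along equilibria in which the principal's payoff is bounded away from zero, then every limit point of the standards is a zero of $H$. Conversely, suppose $H(\ed)=0\ne H'(\ed)$. Then there are equilibria, for all large $\rho$, with $\tau\to\ed$. Their payoffs converge to $V(\infty):=W(\vartheta(\ed))>0$.
\end{proposition}

With general costs, I fix such an $\ed$, write $\td:=\vartheta(\ed)$, and let $V(\rho)$ be the payoff along any such family. The \emph{pitfall occurs} if $V'(\rho)<0$ for all large $\rho$. For \emph{separable} costs $C=c(e)/\theta$, we have $H(e)=c'(e)I(c(e))$. The zero is then unique and simple, and the two meanings of $\td$ agree.

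\section{Shape and Scope of the Pitfall}\label{s:main}
\subsection{Welfare over the Whole Range of Precision}
Call the prior \emph{regular} if $y\mapsto I(e^y)$ is log-concave on $(\log\td,\log\hi)$. The derivative of this function is $-(vg)(e^y)$. So the prior is regular whenever $vg$ is nondecreasing, as it is for uniform types. It is also regular if $v$ is affine and $\log\theta$ has a log-concave density.\footnote{In that case $|vg|(e^y)$ is log-concave on each side of $\log\tilde\theta$. The function $I(e^y)$ is its integral from $\log\td$ on the left side and its integral up to $\log\hi$ on the right. Left and right integrals of a log-concave function are log-concave \citep{BB}, and the two pieces join in a $C^1$ way.}

The other relevant quantity is the gain--loss ratio
\[
R(\tilde\theta)=\frac{\tilde\theta\,\E[v^+/\theta]}{\E[v^-]}\in(0,1).
\]
It is below $1/2$ whenever $\E[v^-]\ge2\E[v^+]$.

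\begin{theorem}\label{th:peak}
Let costs be linear.
\begin{itemize}
\item[(a)] There is $\rho_0\in(0,\tilde\rho)$ such that $V=0$ on $(0,\rho_0)$ and $V$ is strictly increasing on $[\rho_0,\tilde\rho]$. Moreover, $V'(\tilde\rho+)>0$ and the pitfall occurs.
\item[(b)] Suppose that the prior is regular, and that either $R(\tilde\theta)\le1/2$ or the noise is normal or Laplace. Then there is $\rho^*>\tilde\rho$ with
\[
V'>0\ \text{ on }(\tilde\rho,\rho^*),\qquad V'<0\ \text{ on }(\rho^*,\infty).
\]
Hence $V$ is single-peaked on $(0,\infty)$, with unique maximizer $\rho^*$.
\end{itemize}
\end{theorem}

For symmetric noise, the last sentence of part (a) is the theorem of Si and Zhou. Their running example has uniform types on $[5,15]$ and $v=\theta-11$, so $\E[v^+]/\E[v^-]=4/9$. Its payoff is therefore single-peaked for every noise distribution.

The proof writes $V'$ as a positive multiple of a function of two variables: the threshold type, and the margin by which he aims above the standard. Higher precision lowers the first and raises the second. Under regularity, lowering the threshold lowers this function. Under the other hypothesis, raising the margin can take it through zero only from above.

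\begin{proposition}\label{pr:sharp}
Let costs be linear.
\begin{itemize}
\item[(a)] For every noise, prior and integer $n$, an arbitrarily small $L^1$ perturbation of $g$ makes $V'$ change sign at least $n$ times.
\item[(b)] For every $r_0>1/2$, there are a symmetric noise and a regular prior with $R(\tilde\theta)<r_0$ for which $V$ has a strict local minimum in $(\tilde\rho,\infty)$.
\end{itemize}
\end{proposition}

\subsection{Cost Curvature and the Pitfall}
Let $Z$ be the inverse of $\phi$ on $[0,\infty)$, and put $m(\rho):=Z'(\log\rho)/\rho$. For standard Laplace noise $m=1/\rho$, and for standard normal noise $m\sim1/(\rho\sqrt{2\log\rho})$. Some statements use the tail condition
\begin{equation}
\phi''(z)/\phi'(z)^2\to0\quad\text{as }|z|\to\infty,\tag{T}
\end{equation}
which holds for normal, Laplace and logistic noise. Define $w^\dagger:=|v(\td)|g(\td)$ and
\begin{gather*}
\ell(\theta):=\log\frac{C_e(\ed,\td)}{C_e(\ed,\theta)},\qquad
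\Lambda:=\int_{\td}^{\hi}vg\,C_{ee}(\ed,\theta)\,[1-\ell(\theta)]\dd\theta,\\
\Gamma:=\frac{w^\dagger\vartheta'(\ed)}{H'(\ed)}\,\Lambda .
\end{gather*}

\begin{theorem}\label{th:general}
Suppose $H(\ed)=0\ne H'(\ed)$.
\begin{itemize}
\item[(a)] Along some sequence $\rho\to\infty$ that depends only on the noise,
\begin{equation}\label{eq:level}
V(\rho)=V(\infty)+(\Gamma+o(1))\,m(\rho).
\end{equation}
In particular, the pitfall does not occur if $\Gamma<0$.
\item[(b)] Under (T), the equilibrium family is unique and $C^1$ for large $\rho$, \eqref{eq:level} holds as $\rho\to\infty$, and
\[
\rho V'(\rho)=-(\Gamma+o(1))\,m(\rho).
\]
So the pitfall occurs if $\Gamma>0$, and $V$ is eventually strictly increasing if $\Gamma<0$.
\end{itemize}
\end{theorem}

For separable costs, $\vartheta=c$, $H'(\ed)=w^\dagger c'(\ed)^2/\td$ and $\ell=\log(\theta/\td)$. Using $I(\td)=0$ and \eqref{eq:sign},
\begin{equation}\label{eq:Gamma}
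\Gamma=-\td K\,\frac{c''(\ed)}{c'(\ed)},\qquad K:=\int_{\td}^{\hi}\frac{vg}{\theta}\log\frac{\theta}{\td}\dd\theta>0 .
\end{equation}

\begin{theorem}\label{th:separable}
Let $C=c(e)/\theta$.
\begin{itemize}
\item[(a)] If $c$ is concave and $c''(\ed)<0$, the pitfall occurs for every noise.
\item[(b)] If $c''(\ed)>0$, it occurs for no noise. Under (T), $V'>0$ for all large $\rho$.
\item[(c)] For standard normal noise, it occurs if and only if $c''(\ed)\le0$. When $c''(\ed)=0$,
\[
V(\rho)-V(\infty)\sim-\rho V'(\rho)\sim\frac{c'(\ed)K}{\rho\,(2\log\rho)^{3/2}}.
\]
\end{itemize}
\end{theorem}

Parts (a) and (b), together with Theorem~\ref{th:peak}(a), settle the case of power costs.

\begin{corollary}
Let $C=e^k/\theta$ with $k>0$. For every prior and every noise, the pitfall occurs if and only if $k\le1$.
\end{corollary}

The reason is as follows. A type who exerts effort equates the density of his signal at the standard with his marginal cost $c'(e)/\theta$. Noise makes higher types aim further above the standard. If $c$ is convex, this raises their marginal cost, and hence their weight among borderline applicants. Those applicants look better, so the principal relaxes the standard and more bad types enter. Precision removes this distortion. If $c$ is concave, the distortion runs the other way, and the principal loses when it is removed.

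The quadratic example of Si and Zhou (their Section~4.3) falls under Theorem~\ref{th:separable}(b). The payoff can decline over a bounded range of precision, as they report, but it eventually increases and approaches its limit from below.

\begin{remark}[Nonseparable costs]
Convexity alone does not determine the sign of $\Gamma$. Take $C_e=\exp(-\theta/(1+e))$ and $\hi\le1/2$. Then $C_{ee}=\theta C_e/(1+e)^2>0$, and both $\theta$ and $\theta(1-\ell(\theta))$ are increasing. By \eqref{eq:sign} with weight $gC_e$, $H'>0$ and $\Lambda>0$ at any zero of $H$. So the pitfall occurs under (T).
\end{remark}

\section{Discussion}\label{s:discussion}
\subsection{How Much Noise Is Better than None?}
For concave costs, the comparison with the noiseless limit needs no asymptotics.

\begin{proposition}\label{pr:explicit}
Let $C=c(e)/\theta$ and fix any noise.
\begin{itemize}
\item[(a)] Suppose $c$ is concave. An informative equilibrium in which all types above $\tilde\theta$ exert effort gives the principal strictly more than $V(\infty)$ whenever $\rho\,\td f(0)\ge c'(\tau)$. In particular, with linear costs, $V(\rho)>V(\infty)$ for all $\rho\ge\max\{\tilde\rho,1/(\td f(0))\}$.
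\item[(b)] The cost $c$ is concave if and only if, for every prior, $V(\rho)>V(\infty)$ for all large $\rho$.
\end{itemize}
\end{proposition}

\subsection{Beyond Two Treatments}
Si and Zhou conjecture in their Remark~1 that the pitfall carries over to discrete treatments in general, because these also make effort jump at a threshold type. Such a jump is not sufficient. Let the principal award zero, one or two units, each worth $1/2$ to the agent. The first unit is worth $v+\eta$ to her and the second is worth $v$.

\begin{proposition}\label{pr:three}
Take linear costs, normal noise and any prior. For all small $\eta>0$, this game has a family of equilibria in which effort jumps from zero at a threshold type tending to $\td$, and the principal's payoff is strictly below its limit for all large $\rho$.
\end{proposition}

The payoff along this family therefore cannot be eventually decreasing. I do not classify the other equilibria of this game.

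\section{Conclusion}
With linear costs, the conditions of Theorem~\ref{th:peak} give a unique best precision, and every increase beyond it hurts the principal. Whether very high precision hurts her more generally depends on the curvature of costs, and for power costs the dividing line is linearity. I have not determined the global shape of the payoff for nonlinear costs, nor its eventual direction when $\Gamma=0$ outside the cases covered by Theorems~\ref{th:peak}(a) and~\ref{th:separable}(c).

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\section{Omitted Results and Proofs}
\paragraph{Notation.} Write $\sigma:=1/\rho$ and $t:=\log\rho$. The function $Z$ is increasing, concave and unbounded, and $Z'(\phi(z))=1/\phi'(z)$ for $z>0$. The letter $\kappa$ denotes positive constants independent of $\rho$. A quantity is \emph{negligible} if it is $O(e^{-\kappa\rho})$. Estimates involving $\theta$ are uniform in $\theta$.

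\subsection{Proofs from Section~\ref{s:model}}
\begin{proof}[Proof of Lemma~\ref{lm:eq}]
Optimal efforts exist and are bounded, since they cost at most $1$. As $C_{e\theta}<0$, every selection of them is nondecreasing. So the optimum is unique for all but countably many types. The maximum theorem and dominated convergence then show that $\Pi$ is continuous.

The equation $\Pi(\tau)=0$ is the principal's first-order condition with efforts held fixed. Conversely, suppose it holds. By log-concavity, $f(\rho(e-\tau'))/f(\rho(e-\tau))$ is nondecreasing in $e$ for $\tau'>\tau$ and nonincreasing for $\tau'<\tau$. By \eqref{eq:sign} with weight $gf(z)$, the posterior mean of $v$ is nonnegative at signals above $\tau$ and nonpositive below.

Finally, if $z\ge0$ almost everywhere and effort is not constant, then $f(z(\theta))$ is nonincreasing and not constant. Then \eqref{eq:sign} and $\E[v]\le0$ give $\Pi<0$. An infinite standard induces no effort.
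\end{proof}

\paragraph{The Agent's Problem with Linear Costs.} Put $a:=\rho\tau>0$. The agent maximizes $F(z)-\sigma(z+a)/\theta$ over $z\ge-a$. Consider the tangency condition
\begin{equation}\label{eq:tangent}
F(x)-F(-a)-(x+a)f(x)=0,\qquad x>0.
\end{equation}
In $x$, the left side increases strictly from a negative to a positive value. In $a$, it starts positive, increases until $f(-a)=f(x)$, and then decreases to $-\infty$. So \eqref{eq:tangent} defines an increasing $C^1$ bijection $x\mapsto a$ of $(0,\infty)$, with $f(-a)<f(x)$. Since $F$ is convex below $0$ and concave above, types below $\hat\theta:=\sigma/f(x)$ choose $z=-a$. Types above it choose $z=Z(t+\log\theta)$.

Regard the following as functions of $u:=\phi(x)$:
\begin{gather*}
b:=\frac1{\phi'(x)},\qquad \alpha:=-\phi'(-a),\qquad r:=\frac{f(-a)}{f(x)},\qquad s:=1-r,\qquad \nu:=-\log r,\\
L:=\frac{x+a}{s},\qquad p:=\alpha L-1,\qquad \delta:=p-1-\frac bL .
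\end{gather*}
We have $x'=b$, and differentiating \eqref{eq:tangent} gives $a'=L$. Hence
\begin{equation}\label{eq:ode}
r'=-rp,\qquad L'=\frac{b+L-Lrp}{s},\qquad p'=(p+1)\frac{L'}{L}+\phi''(-a)L^2 .
\end{equation}

\begin{lemma}\label{lm:key}
$p>\sqrt{1+\alpha b}$. Consequently $p>1$ and $\delta>0$.
\end{lemma}
\begin{proof}
Let $k:=\sqrt{1+\alpha b}$. By log-concavity,
\[
f(z)/f(x)\le\min\{re^{\alpha(z+a)},\,e^{(x-z)/b}\}.
\]
The two bounds meet at a point of $[-a,x]$, with common value $e^\mu\ge1$. Thus $x+a=(\mu+\nu)/\alpha+b\mu$, that is, $\alpha(x+a)=\nu+k^2\mu$. Integrating the bound over $[-a,x]$ and using \eqref{eq:tangent} gives $\alpha(x+a)\le s+k^2(e^\mu-1)$. Therefore $\nu-s\le k^2(e^\mu-1-\mu)$. If $k\mu\le s$, then
\[
k^2(e^\mu-1-\mu)\le\sum_{j\ge2}\frac{s^j}{j!}<\sum_{j\ge2}\frac{s^j}{j}=\nu-s,
\]
a contradiction. So $k\mu>s$, and $ps=\nu-s+k^2\mu>ks$. Finally, $(p+1)\delta=p^2-1-\alpha b$.
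\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:curve}]
By Lemma~\ref{lm:eq}, an informative equilibrium has $a>0$ and $\hat\theta\in(\lo,\hi)$. The condition $\Pi=0$ reads $N(\hat\theta)f(-a)=\sigma I(\hat\theta)$, or $r=R(\hat\theta)$. This forces $\hat\theta>\td$. By \eqref{eq:ode} and $p>1$, $r$ decreases strictly from $1$ to $0$ as $u$ ranges over $(\phi(0),\infty)$. So each $y:=\log\hat\theta\in(\log\td,\log\hi)$ determines $u$, and then $t=u-y$ and $\tau=\sigma a$. Put
\[
h(y):=\frac{\mathrm d}{\mathrm dy}\log I(e^y)=-\frac{v(\hat\theta)g(\hat\theta)}{I(\hat\theta)},\qquad q:=1+hs .
\]
Then $\mathrm d\log N/\mathrm dy=hr$, so $\mathrm d\log R/\mathrm dy=q$. By \eqref{eq:ode},
\begin{equation}\label{eq:curve}
\frac{\mathrm du}{\mathrm dy}=-\frac qp,\qquad\frac{\mathrm dt}{\mathrm dy}=-\frac{p+q}{p}.
\end{equation}
For $y\le\tilde y:=\log\tilde\theta$ we have $q\ge1$, so $u$ and $t$ are strictly decreasing in $y$. Both tend to $\infty$ as $\hat\theta\downarrow\td$. At fixed $t$, a lower $y$ means a lower $u=t+y$, and hence a lower $a$.
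\end{proof}

\paragraph{The Agent's Problem with General Costs.} Let $\tau$ range over a compact subset of $(0,\infty)$, fix a small $e_0>0$, and let $\rho$ be large. Efforts in $[e_0,\tau-e_0]$ give a negative payoff. Efforts above $\tau+e_0$ are worse than $\tau+e_0/2$. This leaves two branches.

On the \emph{low branch} $[0,e_0]$, the quantities $F(z)$ and $\rho f(z)$ are negligible, because $f$ has exponentially bounded tails. So the best payoff $U_L(\theta)$ on this branch is negligible too.

An optimum within $e_0$ of $\tau$ satisfies $f(z)=\sigma C_e\to0$ and $F(z)\ge C\ge\kappa$. Hence $z\to+\infty$, and
\begin{equation}\label{eq:high}
z=Z(t-\log C_e(e,\theta)),\qquad e=\tau+\sigma z .
\end{equation}
For every $\theta$, the function $\phi(z)+\log C_e(\tau+\sigma z,\theta)$ has a positive derivative on $[1,\rho e_0]$ and crosses $t$ there. So \eqref{eq:high} has a unique solution in this range, the \emph{high branch}. It is $C^1$ in $(\theta,\tau,t)$ and has $z=O(t)$. Its payoff $U_H(\theta)$ is $1-C(\tau,\theta)+o(1)$.

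For $\tau$ in a compact subset of $E$, monotonicity now gives a threshold $\hat\theta=\vartheta(\tau)+o(1)$ at which $U_H=U_L$. Types above it use the high branch, and types below it use the low branch.

\begin{proof}[Proof of Proposition~\ref{pr:limit}]
Up to a negligible term, $\Pi(\tau)=\int_{\hat\theta}^{\hi}vg\,C_e(e(\theta),\theta)\dd\theta$. So $\Pi\to H$ locally uniformly on $E$. Limit points of standards in $E$ are therefore zeros of $H$. If the standards tend to a limit in $[-\infty,\inf E]$, the approval probability of each interior type tends to $1$, and the payoff tends to $\E[v]\le0$. If the limit is in $[\sup E,\infty]$, these probabilities and the payoff tend to $0$.

For the converse, $H$ changes sign at $\ed$, so the continuous function $\Pi$ has zeros tending to $\ed$. The payoff tends to $W(\vartheta(\ed))$, which is positive by \eqref{eq:sign} and $H(\ed)=0$.
\end{proof}

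\subsection{Proofs from Section~\ref{s:main}: Linear Costs}
Along the equilibrium curve, the principal's payoff is
\[
\mathcal V(y)=-N(\hat\theta)F(-a)+\int_{\hat\theta}^{\hi}vg\,F(Z(t+\log\theta))\dd\theta .
\]
Put $M:=\sigma I(\hat\theta)=N(\hat\theta)f(-a)>0$ and
\[
B:=\frac1{I(\hat\theta)}\int_{\hat\theta}^{\hi}\frac{vg}{\theta}\,Z'(u+\log\theta-y)\dd\theta .
\]
Differentiate $\mathcal V$ in $y$. The move of $\hat\theta$ contributes $-\hat\theta\,vg\,[F(x)-F(-a)]=M(q-1)L$. By \eqref{eq:curve}, the move of $a$ contributes $-MLq/p$, and that of $t$ contributes $-MB(p+q)/p$. Hence
\begin{equation}\label{eq:Vy}
\mathcal V'(y)=-\frac Mp\big[(p+q)(B+L)-Lpq\big].
\end{equation}
For $\rho\ge\tilde\rho$, dividing by $\mathrm dt/\mathrm dy$ gives
\begin{equation}\label{eq:S}
\rho V'(\rho)=M\,S(u,y),\qquad S:=B+G,\qquad G:=L\Big(1-\frac{pq}{p+q}\Big).
\end{equation}
The formula for $S$ makes sense for all $u>\phi(0)$ and $y\in(\log\td,\tilde y]$, with $q=1+h(y)s(u)$. Let $\omega(w):=I(e^{y+w})/I(e^y)$ and $\beta:=-Z''\ge0$. With integrals over $0\le w\le\log\hi-y$, integration by parts gives
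\begin{equation}\label{eq:B}
B=-\int\omega'(w)Z'(u+w)\dd w=b-D,\qquad D:=\int\omega(w)\beta(u+w)\dd w\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:peak}(a)]
For $y\ge\tilde y$ we have $q\le1$ and $0<B\le b$. If $p+q\ge0$, the bracket in \eqref{eq:Vy} is at least $L[1+(p-1)(1-q)]>0$. If $p+q<0$, use $B+L<pL$, which follows from $\delta>0$. The bracket then exceeds $(p+q)pL-Lpq=Lp^2$. So $\mathcal V$ is strictly decreasing on $[\tilde y,\log\hi)$. Being an equilibrium payoff, it is nonnegative, and hence positive.

Let $\log\rho_0:=\inf_yt(y)$. This is finite because $t>\phi(0)-\log\hi$, and it is below $\log\tilde\rho$ by \eqref{eq:curve}. For $\rho\in(\rho_0,\tilde\rho]$, and for $\rho_0$ if the infimum is attained, the equation $t(y)=\log\rho$ has a smallest solution. This solution is at least $\tilde y$ and is strictly decreasing in $\rho$. The first claim follows.

At $y=\tilde y$ we have $q=1$ and $S=B+L/(p+1)>0$. As $\hat\theta\downarrow\td$, the quantities $u,h,L,p,q$ all tend to $\infty$, while $b$ stays bounded. So $S/L\le b/L+1-pq/(p+q)\to-\infty$.
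\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:peak}(b)]
\emph{Step 1: reduction to one variable.} By regularity, $h$ and $\omega(w)$ are nonincreasing in $y$ (extend $\omega$ by zero). Since $G$ decreases in $h$, \eqref{eq:B} shows that $S$ is nondecreasing in $y$. I show below that for fixed $y<\tilde y$,
\begin{equation}\label{eq:cross}
S(u_1,y)\le0\ \Longrightarrow\ S(u_2,y)<0\qquad\text{whenever }u_2>u_1\ge u(\tilde y).
\end{equation}
Along the equilibrium curve, raising $\rho$ raises $u$ and lowers $y$. So once $V'\le0$, we have $V'<0$ at every higher precision. With part (a), this proves the theorem.

\emph{Step 2: the derivative at a zero.} Fix $y<\tilde y$, so that $h>0$. Primes on $G,L,p,q$ denote derivatives in $u$, and $q'=hrp$. From \eqref{eq:ode},
\begin{align*}
(p+q)^2G'&=L'\big[(p+q)^2-pq(p+q)\big]-L(q^2p'+p^2q')\\
&=-L'(q-1)p(p+2q)-hLrp^3-\phi''(-a)L^3q^2\\
&=-hp(p+2q)(b+L)+2hLrp^2q-\phi''(-a)L^3q^2 .
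\end{align*}
Adding $(p+q)^2h(b+G)=h(p+q)^2(b+L)-hLpq(p+q)$ gives
\begin{equation}\label{eq:X}
G'+h(b+G)=\frac{hLq}{(p+q)^2}\,X,\qquad X:=(2r-1)p^2-q\delta-\frac{q\gamma}{q-1},
\end{equation}
where $\gamma:=\phi''(-a)L^2s\ge0$. Regularity gives $\omega'\le h\omega$, so
\begin{equation}\label{eq:Bu}
\partial_uB=\int\omega'(w)\beta(u+w)\dd w\le hD .
\end{equation}
At a zero of $S$ we have $D=b+G$. Thus $X<0$ implies $\partial_uS<0$ at that zero. If this holds at every zero, \eqref{eq:cross} follows.

\emph{Step 3: $R(\tilde\theta)\le1/2$.} For $u\ge u(\tilde y)$ we have $r\le R(\tilde\theta)\le1/2$. Since $\delta>0$, we get $X<0$.

\emph{Step 4: normal noise.} Rescaling $\rho$, take unit variance. Then $b=1/x$, $\alpha=a$ and $\nu=(a^2-x^2)/2$. The mean of $z^2$ on $[-2x,x]$ is $x^2$, so Jensen's inequality gives $F(x)-F(-2x)>3xf(x)$. Hence $k:=x/a<1/2$. Put $P:=p+1$, $P_0:=2/(1-k)$ and $\psi:=\nu/s$. Then
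\[
P=P_0\psi,\qquad\gamma=(1+k)P,\qquad1\le\psi\le r^{-1/2},
\]
where the last bound is the inequality between the geometric and logarithmic means.

Since $P_0\ge2$, we have $(P-1)/(P_0-1)\le2\psi-1\le\psi^2$. Also $2r-1\le r^2\le\psi^{-4}$. Therefore
\[
\frac{(2r-1)p^2}{P}\le\frac{(P_0-1)^2}{P_0}=1+k+\frac{(1+k)(3k-1)}{2(1-k)} .
\]
On the other hand, $P\ge P_0$ gives
\[
\frac\delta P=1-\frac2P-\frac1{kP^2}\ge\frac{(1+k)(3k-1)}{4k}.
\]
It follows that $(2r-1)p^2\le\gamma+2\delta$: use $\delta>0$ if $k\le1/3$, and $2k/(1-k)<2$ otherwise. Finally, $\gamma>P>\delta$, so
\[
q\delta+\frac{q\gamma}{q-1}\ge\gamma+\delta+2\sqrt{\gamma\delta}\ge\gamma+3\delta .
\]
Hence $X<0$.

\emph{Step 5: Laplace noise.} Take $f=e^{-|z|}/2$. Then $b=\alpha=1$, $D=0$, $L=p+1$, and $S/L=1/(p+1)+1-pq/(p+q)$. Since $q'>0$, \eqref{eq:cross} follows once $L'\ge0$. By \eqref{eq:ode}, this means $rp(p+1)\le p+2$.

Put $w:=e^x-1$. Condition \eqref{eq:tangent} reads $x+a=2w+s$, so $ps=2w$. Also $x+a=2x+\nu$. Hence
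\[
\frac{w^2}{1+w}\le2\big(w-\log(1+w)\big)=\nu-s\le\frac{s^2}{2r}.
\]
Substituting $w=ps/2$ gives $rp^2\le2+ps$, which is the required inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
(a) Choose $n+1$ thresholds just below $\tilde\theta$, where $B>0$ by continuity. Change $g$ smoothly on short intervals around them so that its values there are alternately very small and very large. The $L^1$ change can be arbitrarily small. Adding a little mass on bad types and renormalizing preserves $\E[v]\le0$. At these thresholds $u,L,p,B$ change arbitrarily little, while $h$ is alternately as small and as large as we wish. As $h\to0$, $S\to B+L/(p+1)>0$. As $h\to\infty$, $S\to B+L-Lp\le-L\delta<0$. So the signs of $V'$ alternate.

(b) The idea is to make \eqref{eq:Bu} an equality at a zero of $S$ where $X>0$.

\emph{The noise.} Fix $r$ with $1/2<r<\min\{r_0,1\}$. For large $\alpha$, define $x>0$ by $2(e^x-1-x)=(\nu-s)/\alpha$. Let $\phi$ be even, with slope $1$ on $(0,x)$ and slope $\alpha$ beyond $x$. Then \eqref{eq:tangent} holds with $a=x+\nu/\alpha$, and $f(-a)/f(x)=r$. As $\alpha\to\infty$ we have $p+1\ge2\alpha x\to\infty$. Fix $\alpha$ with $p>4/(2r-1)$.

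Now let $\phi'$ rise smoothly from $1$ to $\alpha$ on $[x,x+\eta/\alpha]$. Keep $x$ and recompute $a,r,p$. They converge to their previous values as $\eta\to0$. So for small $\eta$ the strict inequalities persist and $\gamma=0$. At $u=\phi(x)$, the function $\beta(u+\cdot)$ is supported in $[0,\eta]$ and has integral $b-1/\alpha$.

\emph{The value of $h$.} The expression $b+G-\int e^{hw}\beta(u+w)\dd w$ equals $2/\alpha$ at $h=0$. It is negative for large $h$, because $b+G\to-L\delta$. Choose $h>0$ at which it vanishes. Then $G\ge-1/\alpha$, which means $1/p+1/q\ge(p+1)/(p+2)$. Since $p>4$, this gives $q<2$. Hence $h<1/s$, and $X>(2r-1)p^2-2p>0$.

\emph{The prior.} Let $\chi$ be smooth and concave on $[-2\eta,3\eta]$, zero at both ends, equal to $1$ on a neighborhood of $[0,\eta]$, and with $\chi''<0$ wherever $\chi<1$. Set $\td=e^{-2\eta}$, $\hi=e^{3\eta}$ and $I(e^y)=e^{hy}\chi(y)$. This function is log-concave in $y$. It defines $vg=-\theta I'$ on $[\td,\hi]$, with a single simple zero $\tilde\theta>1$.

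Since $\int_{\td}^1|vg|<1<1/r$, we can extend $vg$ smoothly and negatively down to $\lo=1/2$ so that $N(1)=1/r$. Take $v$ proportional to $\theta-\tilde\theta$, with the constant chosen to make $g$ a density. As $\eta\to0$, we have $\tilde\theta I(\tilde\theta)\to1$, $W(\tilde\theta)\to1$ and $N(\tilde\theta)-1/r\to0$. So for small $\eta$ the prior is regular, $\E[v]<0$, and $R(\tilde\theta)<r_0$.

Because $R(1)=r$, the point $(u,0)$ lies on the equilibrium curve, and $S=0$ there. Near this point $S$ does not depend on $y$, and \eqref{eq:Bu} is an equality. By \eqref{eq:X}, $\partial_uS>0$. So $V'$ passes from negative to positive.
\end{proof}

\subsection{Proofs from Section~\ref{s:main}: General Costs}
Throughout, $\tau\to\ed$. Unless stated otherwise, $e$ and $z$ refer to the high branch, and $\hat e$ and $x$ are their values at $\hat\theta$. Along this branch put $b:=1/\phi'(z)$, $A:=C_{ee}/C_e$ and $\mu:=vgC_e$. All three are bounded. Unmarked integrals are over $[\hat\theta,\hi]$, and $H',\vartheta'$ are evaluated at $\ed$. In equilibrium, $\int\mu$ is negligible.

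Call a sequence $t\to\infty$ \emph{steady} if $Z'(t)\ge e^{-t}$ eventually and $Z'(t+w)/Z'(t)\to1$ locally uniformly in $w\in\mathbb R$. Along such a sequence $\sigma^2\le m=O(\sigma)$, so negligible terms are $o(m)$.

\begin{lemma}\label{lm:steady}
A steady sequence exists. Under (T), every sequence $t\to\infty$ is steady.
\end{lemma}
\begin{proof}
The second claim follows from $(\log Z')'=-(\phi''/\phi'^2)\circ Z$. The first uses the running-maximum device familiar from P\'olya peaks \citep[see][]{BGT}. The function $Z'$ is nonincreasing with infinite integral, so $e^{t/n^2}Z'(t)$ is unbounded for each $n\ge2$. It therefore attains its running maximum, with a value above $1$, at arbitrarily large points $t^*$. At such a point, $Z'(t^*)\ge e^{-t^*/n^2}$, and
\[
Z'(t^*)\le Z'(t^*-w)\le e^{2/n}Z'(t^*)\qquad\text{for }0\le w\le2n.
\]
Take $t_n:=t^*-n$ with $t^*$ sufficiently large.
\end{proof}

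\begin{proof}[Proof of Theorem~\ref{th:general}(a)]
Work along a steady sequence. By \eqref{eq:high} and dominated convergence,
\begin{gather}
\sigma b=m(1+o(1)),\qquad e-\hat e=m(\ell(\theta)+o(1)),\label{eq:spread}\\
1-F(z)=f(z)\int_0^\infty e^{-w}Z'(\phi(z)+w)\dd w=m(C_e+o(1)).\label{eq:fail}
\end{gather}
Put $e^*:=\hat e+m$. The indifference of type $\hat\theta$ and \eqref{eq:fail} give $C(\hat e,\hat\theta)=1-mC_e+o(m)$. So $C(e^*,\hat\theta)=1+o(m)$, and $\hat\theta=\vartheta(e^*)+o(m)$. By \eqref{eq:spread}, $e=e^*-m(1-\ell)+o(m)$. Expanding $\Pi=0$ around $e^*$ gives
\[
0=H(e^*)-m\Lambda+o(m).
\]
Hence $e^*-\ed=m\Lambda/H'+o(m)$ and $\hat\theta-\td=m\vartheta'\Lambda/H'+o(m)$. By \eqref{eq:fail},
\[
V=W(\hat\theta)-m\int\mu+o(m)=W(\td)+w^\dagger(\hat\theta-\td)+o(m),
\]
which is \eqref{eq:level}. An eventually decreasing function cannot lie below its limit at arbitrarily large $\rho$. This gives the last claim.
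\end{proof}

\begin{lemma}\label{lm:low}
Under (T) and for large $\rho$, the optimum on the low branch is unique and $C^1$ in $(\theta,\tau,t)$. The derivatives in $(\tau,t)$ of $U_L$, $F(z)$ and $\rho f(z)$ on this branch are negligible, and $\partial_\theta U_L=o(1)$.
\end{lemma}
\begin{proof}
In case (i) of Assumption~\ref{as:cost} the optimum is $e=0$, because the marginal benefit is negligible.

In case (ii) it is interior. Condition (T) says that $\mathrm d\log|\phi'|/\mathrm d\phi\to0$, so $|\phi'|\le f^{-\eta/2}$ far in the left tail. At any critical point on the low branch, $C_e=\rho f(z)$. Since $f(z)$ is negligible,
\[
C_{ee}/C_e\ge(\rho f(z))^{-\eta}\ge2\rho|\phi'(z)|.
\]
The second derivative of the payoff there is $C_e(\rho|\phi'|-C_{ee}/C_e)<0$. So the critical point is unique and $C^1$. Differentiating the logarithm of the first-order condition gives
\[
(C_{ee}/C_e-\rho|\phi'|)\dd e=(1+|\phi'|z)\dd t-\rho|\phi'|\dd\tau .
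\]
As $z=O(\rho)$ and $|\phi'|\ge\kappa$, the derivatives of $e$ in $(\tau,t)$ are bounded.

In both cases the derivatives of $z$ are $O(\rho)$. Those of $F(z)$ and $\rho f(z)$ are then $O(\rho^2f(z)^{1/2})$, by the same tail bound. The envelope theorem gives the claims about $U_L$, using $e\to0$ and $C_\theta(0,\theta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}(b)]
By Lemma~\ref{lm:steady}, \eqref{eq:level} and \eqref{eq:spread} hold as $\rho\to\infty$. Treat $(\tau,t)$ as free variables and write $\mathrm d\xi:=\mathrm d\tau-\sigma x\dd t$. Differentiating \eqref{eq:high},
\begin{equation}\label{eq:diff}
\mathrm dz=b(\mathrm dt-A\dd e),\qquad\mathrm de=\frac{\mathrm d\xi+\sigma(b-z+x)\dd t}{1+\sigma bA}.
\end{equation}
By \eqref{eq:spread}, $\mathrm de=(1+o(1))\dd\xi+m(1-\ell+o(1))\dd t$.

At the threshold, the envelope theorem gives $\mathrm dU_H=-C_e\dd\xi-C_\theta\dd\hat\theta$. By Lemma~\ref{lm:low} and the implicit function theorem, $\hat\theta$ is $C^1$, and $\mathrm d\hat\theta=(\vartheta'+o(1))\dd\xi$ plus a negligible multiple of $\mathrm dt$. Up to negligible terms, $\mathrm d\Pi=-\mu(\hat\theta)\dd\hat\theta+\int\mu A\,(\mathrm de)$. Therefore
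\begin{equation}\label{eq:dPi}
\mathrm d\Pi=(H'+o(1))\dd\xi+m(\Lambda+o(1))\dd t .
\end{equation}
In particular $\partial_\tau\Pi\to H'\ne0$. So the equilibrium family is unique and $C^1$ for large $\rho$.

Let dots denote rates of change in $t$ along the family. Then $\dot\xi=-m(\Lambda/H'+o(1))$ and $\sigma\dot z=m(1+o(1))$. Up to negligible terms,
\begin{equation}\label{eq:Vdot}
\dot V=(w^\dagger+o(1))\dot{\hat\theta}+\sigma\int\mu\dot z .
\end{equation}
The first term is $-m(\Gamma+o(1))$. The second is $o(m)$, because $\int\mu$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:separable}]
(a) Here (T) is not available, so the low branch must be kept exactly. With concave $c$ the agent's payoff is convex on $[0,\tau]$, and low types exert zero effort. Put
\[
a:=\rho\tau,\qquad n:=\rho f(-a),\qquad\lambda:=N(\hat\theta)\,n\rho\,|\phi'(-a)|,\qquad\zeta:=\int b\dd\theta .
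\]
Then $n\to0$, $n=o(\lambda)$ and $\zeta=O(1)$. We have $U_L=F(-a)$, $\Pi=\int\mu-N(\hat\theta)n$ and $\mathrm da=\rho(\mathrm d\xi+\hat e\dd t)$. Equation \eqref{eq:diff} still holds. Differentiating as before gives $\mathrm d\hat\theta=(\vartheta'+o(1))\dd\xi+O(n)\dd t$ and
\begin{equation}\label{eq:dPi2}
\mathrm d\Pi=(H'+o(1)+\lambda)\dd\xi+\big(\sigma Y+\lambda\hat e+O(n)\big)\dd t,\qquad Y:=\int\frac{\mu A\,(b-z+x)}{1+\sigma bA}.
\end{equation}
Since $H'>0$, the equilibrium family is again unique and $C^1$.

I claim that $Y\ge\kappa\zeta-O(n)$. We have $\partial_\theta z=b/[\theta(1+\sigma bA)]$. So $z$ increases in $\theta$, $b$ is nonincreasing, and $z-x=O(\zeta)$. Also $A\to A^\dagger:=c''(\ed)/c'(\ed)<0$ and $\int\mu=O(n)$. With tildes for values at $\tilde\theta$, it follows that
\[
Y=|A^\dagger|\int\mu\,\big[(z-\tilde z)+(\tilde b-b)\big]+o(\zeta)+O(n).
\]
The integrand is nonnegative. Let $\theta_1:=(\td+\tilde\theta)/2$. On $[\hat\theta,\theta_1]$ we have $|\mu|\ge\kappa$ and $\tilde z-z\ge\kappa\tilde b$, so the integrand is at least $\kappa b$ there. As $b$ is nonincreasing, $\int_{\hat\theta}^{\theta_1}b\ge\kappa\zeta$. This proves the claim.

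By \eqref{eq:dPi2}, $\dot\xi\le-\kappa\min\{1,\sigma\zeta+\lambda\}$. So both $n$ and $\sigma^2\zeta$ are $o(|\dot\xi|)$. Now
\[
\dot V=(w^\dagger+o(1))\dot{\hat\theta}+N(\hat\theta)\,n(\dot\xi+\hat e)+\sigma\int\mu b-\sigma\int\mu bA\dot e .
\]
By \eqref{eq:sign}, $\int\mu b\le\tilde b\int\mu=O(n)$. By \eqref{eq:diff}, the last term is $O(\sigma|\dot\xi|+\sigma^2\zeta)$. Hence $\dot V\le(w^\dagger\vartheta'+o(1))\dot\xi<0$.

(b) This follows from \eqref{eq:Gamma} and Theorem~\ref{th:general}.

(c) Theorem~\ref{th:general}(b) covers $c''(\ed)\ne0$, so let $c''(\ed)=0$. The proof of Theorem~\ref{th:general}(a) gives $e-\ed=O(m)$, and so $A=O(m)$. The coefficient of $\mathrm dt$ in \eqref{eq:dPi} is then $O(m^2)$, and so are $\dot\xi$ and $\dot{\hat\theta}$. As $b=1/z$, \eqref{eq:Vdot} becomes
\[
\dot V=\sigma\int\mu\,\Big(\frac1z-\frac1x\Big)+O(m^2).
\]
By \eqref{eq:spread}, $1/z-1/x=-(\ell+o(1))(2t)^{-3/2}$. Thus $\dot V\sim-c'(\ed)K\sigma(2t)^{-3/2}$. Integrating from $t$ to $\infty$ gives the estimate for $V(\rho)-V(\infty)$.
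\end{proof}

\subsection{Proofs from Section~\ref{s:discussion}}
\begin{proof}[Proof of Proposition~\ref{pr:explicit}]
(a) By Lemma~\ref{lm:eq}, $a:=\rho\tau>0$. The agent's payoff is strictly convex on $[0,\tau]$. So types below some $\hat\theta\in(\lo,\tilde\theta]$ exert zero effort, while the others choose $e\ge\tau$ with $f(z)=\sigma c'(e)/\theta$. The function $c'(e(\theta))$ is nonincreasing and at most $c'(\tau)$. Let $\tilde k>0$ be its right limit at $\tilde\theta$. By $\Pi=0$ and \eqref{eq:sign},
\[
0<N(\hat\theta)f(-a)=\sigma\int_{\hat\theta}^{\hi}\frac{vg}{\theta}c'(e)\le\sigma\tilde kI(\hat\theta).
\]
Hence $\hat\theta>\td$. For a log-concave density, $F/f$ is nondecreasing and $(1-F)/f$ is nonincreasing \citep{BB}. Using \eqref{eq:sign} again,
\[
N(\hat\theta)F(-a)\le\sigma\tilde kI(\hat\theta)\frac{F(0)}{f(0)},\qquad
\int_{\hat\theta}^{\hi}vg\,(1-F(z))\le\sigma\tilde kI(\hat\theta)\frac{1-F(0)}{f(0)} .
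\]
The payoff equals $W(\hat\theta)$ minus these two left sides. Also $W(\hat\theta)-W(\td)=\int_{\td}^{\hat\theta}|v|g>\td I(\hat\theta)$. So the payoff exceeds
\[
W(\td)+I(\hat\theta)\Big[\td-\frac{c'(\tau)}{\rho f(0)}\Big].
\]

(b) If $c$ is concave, part (a) applies for large $\rho$, since $\tau\to\ed$ and $\hat\theta\to\td$. Otherwise $c''(e)>0$ for some $e>0$. Rescale the types of any prior so that $\td=c(e)$. Then $\Gamma<0$ by \eqref{eq:Gamma}, and Theorem~\ref{th:general}(a) gives $V(\rho)<V(\infty)$ for arbitrarily large $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:three}]
Take unit variance. Let $J_\eta(\tau,\gamma):=\int_\tau^{\hi}(v+\eta)g\,\theta^{-\gamma}\dd\theta$. The function $J_0(\td,\cdot)$ vanishes at $1$ with derivative $-K<0$, and it is negative beyond $1$ by \eqref{eq:sign}. So for small $\eta>0$, $J_\eta(\td,\cdot)$ has a simple zero $\gamma^*\in(1,\sqrt2)$, and $v(\td)+\eta<0$.

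For $(\tau,\gamma)$ near $(\td,\gamma^*)$, put $d:=(\gamma-1)\sqrt{2t}$. Let the principal award the first unit above $\tau-\sigma d$ and the second above $\tau$. The agent's expected reward is $[F(z)+F(z+d)]/2$. Since $\sigma d\to0$, the two-branch argument preceding \eqref{eq:high} applies. Types below a threshold $\hat\theta=\tau+o(1)$ exert zero effort. The others have $z\to\infty$ and satisfy
\[
f(z)(1+k)=2\sigma/\theta,\qquad k:=f(z+d)/f(z)=e^{-dz-d^2/2}\to0 .
\]
Define $z_0>0$ by $f(z_0)=2\sigma$, and let $k_0:=e^{-dz_0-d^2/2}=\rho^{1-\gamma^2+o(1)}$. Then $z-z_0=(\log\theta+o(1))/\sqrt{2t}$, so $k=k_0\theta^{1-\gamma}(1+o(1))$.

As in Lemma~\ref{lm:eq}, the two standards form an equilibrium if the principal is indifferent about the relevant unit at each. Both conditions are continuous in $(\tau,\gamma)$. Up to negligible terms, they read
\[
\int_{\hat\theta}^{\hi}\frac{vg}{\theta(1+k)}\dd\theta=0,\qquad\int_{\hat\theta}^{\hi}\frac{(v+\eta)g\,k/k_0}{\theta(1+k)}\dd\theta=0 .
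\]
The left sides converge uniformly to $I(\tau)$ and $J_\eta(\tau,\gamma)$. This pair vanishes at $(\td,\gamma^*)$, with a triangular nonsingular Jacobian. By the stability of Brouwer degree, exact solutions exist for large $\rho$ and converge to that point.

The first condition gives $I(\hat\theta)=k_0\,(J_0(\td,\gamma^*)+o(1))$, so $\td-\hat\theta\ge\kappa k_0$. Types above $\hat\theta$ miss a unit with probability $O(\sigma)$. The payoff is therefore $\int_{\hat\theta}^{\hi}(2v+\eta)g+O(\sigma)$. Near $\td$ we have $2v+\eta<0$, and $\sigma=o(k_0)$ because $\gamma^*<\sqrt2$. So the payoff lies below its limit by at least $\kappa k_0$ for all large $\rho$.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Bagnoli and Bergstrom(2005)]{BB} Bagnoli, M. and T. Bergstrom (2005). Log-concave probability and its applications. \emph{Economic Theory} 26, 445--469.
\bibitem[Bertola(2024)]{Ber} Bertola, G. (2024). Performance in pass-fail assessments. CESifo Working Paper 11055.
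\bibitem[Bingham et al.(1987)]{BGT} Bingham, N. H., C. M. Goldie, and J. L. Teugels (1987). \emph{Regular Variation}. Cambridge University Press.
\bibitem[Braverman and Garg(2020)]{BG} Braverman, M. and S. Garg (2020). The role of randomness and noise in strategic classification. arXiv:2005.08377.
\bibitem[Carlsson and Dasgupta(1997)]{CD} Carlsson, H. and S. Dasgupta (1997). Noise-proof equilibria in two-action signaling games. \emph{Journal of Economic Theory} 77, 432--460.
\bibitem[Ekmekci et al.(2022)]{EGMSW} Ekmekci, M., L. Gorno, L. Maestri, J. Sun, and D. Wei (2022). Learning from manipulable signals. \emph{American Economic Review} 112, 3995--4040.
\bibitem[Matthews and Mirman(1983)]{MM} Matthews, S. A. and L. J. Mirman (1983). Equilibrium limit pricing: The effects of private information and stochastic demand. \emph{Econometrica} 51, 981--996.
\bibitem[Morgan et al.(2022)]{MTV} Morgan, J., J. Tumlinson, and F. V\'ardy (2022). The limits of meritocracy. \emph{Journal of Economic Theory} 201, 105414.
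\bibitem[Si and Zhou(2026)]{SZ} Si, S. and Y. Zhou (2026). Pitfall of precision in noisy signaling. arXiv:2605.13039.
\bibitem[Weksler and Zik(2022)]{WZ} Weksler, R. and B. Zik (2022). Informative tests in signaling environments. \emph{Theoretical Economics} 17, 977--1006.
\end{thebibliography}

\end{document}
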